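\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[all]{xy}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\A{\mathbb{A}}
\def\U{\mathbf{U}}
\def\g{\mathfrak{g}}
\def\d{\mathbf{d}}
\def\e{\mathbf{e}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\w{\mathbf{w}}
\def\one{\mathbf{1}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\tF{\widetilde{\mathcal{F}}}
\def\Ql{\overline{\mathbb{Q}}_l}
\def\iso{\stackrel{\sim}{\longrightarrow}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\pg}[1]{\par\vspace{.15in}\noindent\textbf{#1}\ }

\begin{document}

\title[Canonical bases by splitting imaginary vertices]
{Canonical bases for quantum generalized Kac-Moody algebras\\
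by splitting imaginary vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kang-Schiffmann realization of quantum
generalized Kac-Moody algebras by semisimple perverse sheaves. Each weight
space is cut out of a weight space attached to a quiver without loops.
\end{abstract}

\maketitle

\section*{Introduction}

{\it Canonical bases} were discovered by Lusztig \cite{L0}. They were
constructed for Kac-Moody algebras by Kashiwara \cite{Kas} using algebraic
methods, and by Lusztig \cite{L2, L1} using geometry. In the geometric approach
one starts from a quiver without loops, and identifies the integral form
$\U^-_\A(\g)$ with a Grothendieck group of perverse sheaves on its
representation spaces.

\vspace{.1in}

Loops correspond to the imaginary simple roots of Borcherds' {\it generalized
Kac-Moody algebras} \cite{B88}. Lusztig considered perverse sheaves for quivers
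with loops in \cite{L3}. Kang and Schiffmann \cite[Theorem 4.1]{KS} then
realized $\U^-_\A(\g)$, for any symmetric generalized Kac-Moody algebra with
even diagonal, by a class of {\it semisimple} perverse sheaves. Their proof,
completed in \cite{KS2}, rebuilds Lusztig's theory for this class. It needs a
semismallness theorem, a restriction functor, a Hopf pairing, a Fourier-Deligne
transform and a delicate induction at imaginary sinks. Li and Lin \cite{LL}
showed that the resulting basis does not depend on the number of loops at an
imaginary vertex. Bozec \cite{Bo} determined the larger algebra of \cite{L3},
again by an induction at imaginary sinks. When no simple root is isotropic,
there is also an approach through Khovanov-Lauda-Rouquier algebras
\cite{KOP, KKP}.

\vspace{.1in}

In this paper we prove the theorem of Kang and Schiffmann, for every locally
finite quiver, without extending any of these tools to quivers with loops.
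Fix a dimension vector. We split an imaginary vertex of dimension $n$ into $n$
vertices of dimension one, and turn the entries of a strictly upper triangular
loop into arrows between them. The new quiver has no loops. Call a monomial in
its generators {\it ordered} if the copies of each imaginary vertex occur in
increasing order. The ordered monomials span a copy of the weight space we
started from. They are separated from all other monomials by an open set, the
one where the loops are regular nilpotent. The theorem follows at once from
these two remarks and Lusztig's theorem for the new quiver. As a by-product,
the canonical basis in each weight is a subset of an ordinary canonical basis.

\vspace{.1in}

The proof occupies Section 3. Besides general properties of perverse sheaves, it
uses only Lusztig's theorem for quivers without loops, which is also quoted in
\cite{KS}. Section 4 is not needed for the proof. There we check that the basis
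consists of perverse sheaves. We also write out Lusztig's spanning argument,
which is the part of his theorem that had to be redone with loops in \cite{KS}.

\vspace{.1in}

Several ingredients are borrowed. The use of regular nilpotent loops to obtain
linear independence, and the remark that the sheaves are constant in the
direction of the loops, come from \cite{KS}. The variety $X_\d$ below appears
in \cite{LL, KS2}. Replacing an imaginary index by numbered copies is a known
combinatorial device: Ishii \cite{Is} uses it to embed the path model of a
generalized Kac-Moody algebra in that of a Kac-Moody algebra, and it is akin
to replacing a vertex by a clique in graph colouring (compare \cite{AKV}).
Enlarged quivers are used in a similar spirit for tensor products in \cite{FL}.
To our knowledge, the reduction given here is new.

\section{Quantum generalized Kac-Moody algebras}

\pg{1.1. Quivers.}
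Let $Q$ be a locally finite quiver with vertex set $I$. Write $c_i$ for the
number of loops at $i$. The vertex $i$ is {\it real} if $c_i=0$ and
{\it imaginary} otherwise, so that $I=I^{re}\sqcup I^{im}$. Put
$a_{ii}=2-2c_i$, and for $i\neq j$ let $-a_{ij}$ be the number of arrows joining
$i$ and $j$ in either direction. Let $\g$ be the generalized Kac-Moody algebra
with matrix $(a_{ij})$ and all charges equal to one.

\pg{1.2. Definition.}
The negative part $\U^-=\U^-_v(\g)$ of the quantum group of $\g$
(see \cite{Ka, JKK}) is the quotient of the free $\C(v)$-algebra on $F_i$
$(i\in I)$ by the ideal generated by the {\it relators}
\begin{align}
&\sum_{n=0}^{1-a_{ij}}(-1)^nF_i^{(1-a_{ij}-n)}F_jF_i^{(n)}
&&(i\in I^{re},\ j\neq i),\label{E:serre}\\
&F_iF_j-F_jF_i &&(i\neq j,\ a_{ij}=0).\label{E:comm}
\end{align}
Here $F_i^{(n)}=F_i^n/([1]\cdots[n])$ and $[n]=(v^n-v^{-n})/(v-v^{-1})$.
Let $\A=\Z[v,v^{-1}]$. The integral form $\U^-_\A$ is the $\A$-subalgebra
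generated by the $F_i^{(n)}$ for $i$ real and the $F_i$ for $i$ imaginary. Both
algebras are graded by $\N^{\oplus I}$, with $F_i$ of weight $\epsilon_i$.

\pg{1.3. Words.}
A {\it word} is a sequence $\y=(i_1^{n_1},\ldots,i_r^{n_r})$ with $i_l\in I$
and $n_l\geq 1$, where $n_l=1$ whenever $i_l$ is imaginary. Its weight is
$\sum_l n_l\epsilon_{i_l}$. The monomials
$$F_\y=F_{i_1}^{(n_1)}\cdots F_{i_r}^{(n_r)},$$
for $\y$ of weight $\d$, span the weight space $\U^-_\A[\d]$.

\section{The algebra of semisimple perverse sheaves}

\pg{2.1. Notations.}
All varieties are defined over $\overline{\mathbb{F}}_q$. For $Z$ smooth and
irreducible we put $\one_Z=\Ql[\dim Z]$. For any $Z$, let $\cK(Z)$ be the free
$\A$-module on the isomorphism classes of simple perverse sheaves on $Z$. A
semisimple complex $C$ has a class $[C]\in\cK(Z)$, with $[C[1]]=v[C]$, and this
class determines $C$ up to isomorphism. The simple perverse sheaves occurring in
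$[C]$ are the {\it constituents} of $C$. If $\cS$ is a set of simple perverse
sheaves, $\A\cS$ denotes its span.

We use proper base change, the Decomposition Theorem, and the following two
facts from \cite[\S 4.2, \S 4.3]{BBD}.
\begin{enumerate}
\item[(P1)] If $f$ is smooth and surjective with connected fibres of dimension
$n$, then $f^*[n]$ is fully faithful on perverse sheaves and preserves
simplicity.
\item[(P2)] If the support of a simple perverse sheaf meets an open set, then its
restriction to that set is simple and determines it.
\end{enumerate}

\pg{2.2. Quiver representation varieties.}
For $\d\in\N^{\oplus I}$, fix an $I$-graded space $V_\d=\bigoplus_iV_i$ of
dimension $\d$. The group $G_\d=\prod_iGL(V_i)$ acts on
$$E_\d=\bigoplus_{\sigma:\,i\to j}\mathrm{Hom}(V_i,V_j).$$
Let $\y=(i_1^{n_1},\ldots,i_r^{n_r})$ be a word of weight $\d$. A {\it flag of
type $\y$} is a chain of graded subspaces $0=D_0\subset\cdots\subset D_r=V_\d$
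with $D_l/D_{l-1}$ of dimension $n_l\epsilon_{i_l}$. We say that $x$
{\it lowers} a flag if $x(D_l)\subset D_{l-1}$ for all $l$. Let $\tF_\y$ be the
variety of pairs $(x,D_\bullet)$, where $x\in E_\d$ lowers the flag $D_\bullet$ of
type $\y$. It is a vector bundle over a product of flag varieties, hence smooth
and irreducible.

Let $X_\d$ be the variety of points $x\in E_\d$ equipped, for each imaginary
$i$, with a complete flag in $V_i$ which is lowered by all loops at $i$.
Intersecting $D_\bullet$ with the imaginary $V_i$, and then forgetting the
flags, gives proper $G_\d$-equivariant maps
$$\tF_\y\stackrel{\pi'_\y}{\longrightarrow}X_\d
\stackrel{\pi}{\longrightarrow}E_\d.$$

\pg{2.3. A class of semisimple complexes.}
The complexes
$$L'_\y=(\pi'_\y)_!\one_{\tF_\y},\qquad L_\y=\pi_!L'_\y$$
are semisimple by the Decomposition Theorem. Let $\cT_\d$ be the set of
constituents of the $L'_\y$ for $\y$ of weight $\d$, and put
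$$\cP_\d=\{\pi_!R\;|\;R\in\cT_\d\}.$$
An element of $\cP_\d$ is a summand of a shift of some $L_\y$. It is therefore
semisimple, with equivariant constituents. Let $\cQ_\d$ be the category of
finite direct sums of shifts of elements of $\cP_\d$. Let $\cK(\cQ_\d)$ be the
$\A$-module generated by the isomorphism classes of its objects, with relations
$[C\oplus C']=[C]+[C']$ and $[C[1]]=v[C]$. Put
$\cK(\cQ)=\bigoplus_\d\cK(\cQ_\d)$.

These objects agree with those of \cite[\S 4]{KS}, although the conventions
there differ in two ways. First, $E_\d$ and $X_\d$ are replaced by closed
subvarieties which contain the image of $\tF_\y$, namely the nilpotent
representations and a variety $\tF^{im}_\y$. Extension by zero identifies the
sheaves in the two settings. Second, only words with all $n_l=1$ are used.
Expanding a letter $i^n$ into $n$ letters replaces $\tF_\y$ by a flag bundle over
it. This replaces $L'_\y$ by a nonzero sum of shifts of itself, so $\cT_\d$ is
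unchanged.

\pg{2.4. Induction.}
Let $E''$ be the variety of pairs $(x,V')$, where $x\in E_{\d+\e}$ and $V'$ is an
$x$-stable graded subspace of dimension $\d$. Let $E'$ parametrize such pairs
together with graded isomorphisms $V'\simeq V_\d$ and $V_{\d+\e}/V'\simeq V_\e$.
In the diagram
$$E_\d\times E_\e\stackrel{p_1}{\longleftarrow}E'
\stackrel{p_2}{\longrightarrow}E''\stackrel{p_3}{\longrightarrow}E_{\d+\e},$$
the map $p_1$ is smooth, $p_2$ is a principal $G_\d\times G_\e$-bundle and $p_3$
is proper. Let $l_1,l_2$ be the fibre dimensions of $p_1,p_2$, and let
$p_{2\flat}$ denote descent along $p_2$. The induction product of
\cite[\S 9.2]{L1} and \cite[\S 4.3]{KS} is
$$C_1*C_2=p_{3!}\,p_{2\flat}\,p_1^*(C_1\boxtimes C_2)[l_1-l_2].$$
It commutes with direct sums and shifts. If $\y,\z$ are words of weights
$\d,\e$, then
\begin{equation}\label{E:concat}
L_\y*L_\z\simeq L_{\y\z}.
\end{equation}
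Indeed, let $r$ be the length of $\y$ and define $\rho:\tF_{\y\z}\to E''$ by
$\rho(x,D_\bullet)=(x,D_r)$. The pull-back of $\rho$ along $p_2$ coincides with
the pull-back of $\tF_\y\times\tF_\z\to E_\d\times E_\e$ along $p_1$. Both
parametrize a point of $E'$ with lowered flags of types $\y$ and $\z$ in the
subspace and the quotient. Base change gives
$p_1^*(L_\y\boxtimes L_\z)[l_1]\simeq p_2^*\rho_!\one_{\tF_{\y\z}}[l_2]$, and
(\ref{E:concat}) follows.

\pg{2.5. The main theorem.}
If $\y=(i^n)$ has a single letter, then $L_\y$ is the constant sheaf on the point
$0\in E_{n\epsilon_i}$, which is the only nilpotent representation of that
dimension. We can now state the result of Kang and Schiffmann. Its proof is the
subject of Section 3.

\begin{theo}\label{T:main}
Let $Q$ be any locally finite quiver.
\begin{enumerate}
\item[i)] The classes $[P]$, $P\in\cP_\d$, form an $\A$-basis of $\cK(\cQ_\d)$.
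\item[ii)] The product $*$ maps $\cQ_\d\times\cQ_\e$ to $\cQ_{\d+\e}$, and makes
$\cK(\cQ)$ an associative algebra.
\item[iii)] There is an isomorphism of $\A$-algebras
$\Theta:\U^-_\A\iso\cK(\cQ)$ sending $F_i^{(n)}$ to $[L_{(i^n)}]$ for $i$ real,
and $F_i$ to $[L_{(i)}]$ for $i$ imaginary.
\end{enumerate}
\end{theo}

\noindent\textbf{Definition.} The {\it canonical basis} of $\U^-_\A$ is the set
$\mathbf{B}$ of all $\Theta^{-1}[P]$ with $P\in\bigsqcup_\d\cP_\d$.

\vspace{.1in}

When there are no loops, $X_\d=E_\d$ and $\cP_\d$ is the set of constituents of
the $L_\y$. We shall use the following classical result
(\cite[Theorem 10.17]{L2}, or \cite[Theorems 13.2.11 and 33.1.3]{L1}).

\begin{theo}[Lusztig]\label{T:Lus}
If $Q$ is a finite quiver without loops, there is an isomorphism of
$\A$-modules $\U^-_\A[\d]\iso\A\cP_\d$ which sends $F_\y$ to $[L_\y]$ for every
word $\y$ of weight $\d$.
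\end{theo}

\noindent
Lusztig reads flags in the opposite direction. This is immaterial, since
reversing monomials defines an anti-automorphism of $\U^-_\A$.

\section{Geometric realization of $\U^-_v(\g)$}

\pg{3.1. The split quiver.}
Fix $\d$, discard the vertices with $d_i=0$, and write $E,X,G$ for
$E_\d,X_\d,G_\d$. For each imaginary $i$, choose a basis
$e_{i,1},\ldots,e_{i,d_i}$ of $V_i$. It defines a {\it standard flag} in $V_i$.

We define a finite quiver $\widehat{Q}$ without loops. Above a real vertex $i$
lies a single vertex, still called $i$. Above an imaginary vertex $i$ lie the
vertices $(i,1),\ldots,(i,d_i)$. The arrows are as follows:
\begin{enumerate}
\item[-] an arrow $i\to j$ of $Q$ with $i\neq j$ gives one arrow from each vertex
above $i$ to each vertex above $j$;
\item[-] a loop at $i$ gives one arrow $(i,b)\to(i,a)$ for each pair $a<b$.
\end{enumerate}
We grade $V_\d$ by the vertices of $\widehat{Q}$, placing $e_{i,a}$ in degree
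$(i,a)$. Its dimension vector $\hat\d$ equals $d_i$ at a real vertex $i$ of $Q$
and $1$ at each $(i,a)$. A hat will indicate objects attached to $\widehat{Q}$.
The representation space of $\widehat{Q}$ in dimension $\hat\d$ is the subspace
$$W=W'\times N\subset E,$$
where $W'$ consists of arbitrary maps along the arrows of $Q$ which are not loops,
and $N$ consists of strictly upper triangular maps along the loops.

A word of weight $\hat\d$ contains each $(i,a)$ exactly once. Call it
{\it ordered} if $(i,a)$ always precedes $(i,a+1)$. Numbering the occurrences
of each imaginary vertex from left to right gives a bijection
$\y\mapsto\hat\y$ from words of weight $\d$ to ordered words. Let
$\widehat{\U}^{ord}\subset\widehat{\U}^-_\A[\hat\d]$ be the $\A$-span of the
$F_{\hat\y}$, and let $\cS$ be the set of constituents of the complexes
$\widehat{L}_{\hat\y}$ on $W$. The next four lemmas provide four isomorphisms
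\begin{equation}\label{E:chain}
\begin{array}{ccccccccc}
\U^-_\A[\d]&\iso&\widehat{\U}^{ord}&\iso&\A\cS&\iso&\A\cT_\d&\iso&\cK(\cQ_\d),\\[3pt]
F_\y&\longmapsto&F_{\hat\y}&\longmapsto&[\widehat{L}_{\hat\y}]&\longmapsto&
[L'_\y]&\longmapsto&[L_\y].
\end{array}
\end{equation}

Finally, choose a loop $\sigma_i$ at each imaginary vertex. Let $E^{reg}$ be the
$G$-stable open subset of $E$ on which $x_{\sigma_i}^{d_i-1}\neq 0$ for every
imaginary $i$. Put $X^{reg}=\pi^{-1}(E^{reg})$ and $W^{reg}=W\cap E^{reg}$. A
point of $W$ lies in $W^{reg}$ exactly when all the arrows $(i,a+1)\to(i,a)$
coming from the $\sigma_i$ are nonzero.

\pg{3.2. The four isomorphisms.}

\begin{lem}\label{L:1}
There is an isomorphism $\nu:\U^-_\A[\d]\iso\widehat{\U}^{ord}$ with
$\nu(F_\y)=F_{\hat\y}$.
\end{lem}

\begin{proof}
Consider the two free $\C(v)$-algebras, in weights $\d$ and $\hat\d$. Let $\nu$
be the linear map which numbers the imaginary letters of a monomial from left to
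right, and let $\phi$ be the linear map which erases the numbers. Then
$\phi\nu=\mathrm{Id}$, so it suffices to show that both maps respect the
relations. In each weight, these are spanned by the elements $u\,r\,u'$, with
$u,u'$ monomials and $r$ a relator. Observe that $\hat a_{pq}=a_{ij}$ whenever
$p,q$ lie above distinct vertices $i,j$.

A relator $r$ of $Q$ involves two distinct vertices. If one of them is imaginary,
it occurs exactly once in each term of $r$. Hence all terms of $u\,r\,u'$ are
numbered in the same way, and $\nu(u\,r\,u')=\hat u\,\hat r\,\hat u'$ for some
monomials $\hat u,\hat u'$ and a relator $\hat r$ of $\widehat{Q}$.

Conversely, let $\hat r$ be a relator of $\widehat{Q}$ of weight at most
$\hat\d$, attached to vertices $p\neq q$. If $\hat a_{pq}=0$, then $\hat r$ is a
commutator. In this case $p$ and $q$ lie above distinct vertices, because any two
copies of an imaginary vertex are joined by an arrow. If $\hat a_{pq}<0$, then
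$\hat r$ is of the form (\ref{E:serre}) and contains one of the two vertices, say
$p$, at least twice. So $\hat d_p\geq 2$, and $p$ is a real vertex of $Q$. In
both cases, erasing the numbers turns $\hat r$ into a relator of $Q$.
\end{proof}

\begin{lem}\label{L:2}
Every $S\in\cS$ is the pull-back of a complex on $W'$, and its support meets
$W^{reg}$. Lusztig's isomorphism for $\widehat{Q}$ maps $\widehat{\U}^{ord}$ onto
$\A\cS$.
\end{lem}

\begin{proof}
Let $\w$ be a word of weight $\hat\d$. If $\w$ is ordered, every flag of type $\w$
is lowered by every element of $N$. Then $\tF_\w\to W'\times N$ is the product of
a proper map to $W'$ with the identity of $N$. So $\widehat{L}_\w$ is pulled back
from a semisimple complex on $W'$, and by (P1) each of its constituents is pulled
back from $W'$. The support of a constituent thus has the form $Y\times N$, and
it meets $W^{reg}$.

If $\w$ is not ordered, some $(i,a+1)$ precedes $(i,a)$. A representation which
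lowers a flag of type $\w$ then vanishes on all arrows $(i,a+1)\to(i,a)$. So
$\widehat{L}_\w$ is zero on $W^{reg}$.

Now let $S\in\cS$. By Theorem \ref{T:Lus} we can write
$[S]=\sum_\w\alpha_\w[\widehat{L}_\w]$ with $\alpha_\w\in\A$. Apply the
projection of $\cK(W)$ which kills the simple perverse sheaves vanishing on
$W^{reg}$ and fixes the others. It fixes $[S]$ and the ordered terms, and it
kills the remaining terms. Hence $\A\cS$ is spanned by the $[\widehat{L}_\w]$
with $\w$ ordered.
\end{proof}

\begin{lem}\label{L:3}
There is a bijection $\cS\to\cT_\d$ whose linear extension sends
$[\widehat{L}_{\hat\y}]$ to $[L'_\y]$. The support of every $R\in\cT_\d$ meets
$X^{reg}$.
\end{lem}

\begin{proof}
Let $B\subset G$ be the stabilizer of the standard flags. It is connected, and
$X=G\times_BW$. A flag of type $\y$ induces the standard flags on the imaginary
$V_i$ if and only if it is a flag of type $\hat\y$ for $\widehat{Q}$. Therefore
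$\tF_\y=G\times_B\tF_{\hat\y}$, and we have two cartesian squares
$$\xymatrix{
\tF_{\hat\y}\ar[d]&G\times\tF_{\hat\y}\ar[l]\ar[r]\ar[d]&\tF_\y\ar[d]^{\pi'_\y}\\
W&G\times W\ar[l]_-{p}\ar[r]^-{m}&X}$$
with $p$ the projection and $m$ the quotient by $B$. By base change,
$$p^*\widehat{L}_{\hat\y}[\dim G]\simeq m^*L'_\y[\dim B].$$
Decompose both sides and apply (P1) to $p$ and $m$. We find that the rule
\begin{equation}\label{E:rule}
p^*S[\dim G]\simeq m^*R[\dim B]
\end{equation}
matches the constituents $S$ of $\widehat{L}_{\hat\y}$ with the constituents $R$
of $L'_\y$, with the same graded multiplicities. The rule does not depend on
$\y$, so it defines the required bijection. The last assertion follows from
Lemma \ref{L:2}, since $m^{-1}(X^{reg})=G\times W^{reg}$.
\end{proof}

\begin{lem}\label{L:4}
For $R\in\cT_\d$, the restrictions of the $\pi_!R$ to $E^{reg}$ are pairwise
non-isomorphic simple perverse sheaves. Consequently $\pi_!$ induces an
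isomorphism $\A\cT_\d\iso\cK(\cQ_\d)$.
\end{lem}

\begin{proof}
At a point of $X^{reg}$, the map $x_{\sigma_i}$ is regular nilpotent, and the only
complete flag it lowers is $(\mathrm{Ker}\,x_{\sigma_i}^a)_a$. So the proper map
$X^{reg}\to E^{reg}$ is an isomorphism onto its closed image. The first
assertion now follows from (P2) and Lemma \ref{L:3}. The classes $[\pi_!R]$
generate $\cK(\cQ_\d)$ by definition. They are linearly independent because their
images in $\cK(E^{reg})$ are.
\end{proof}

\pg{3.3. Proof of Theorem \ref{T:main}.}
Part i) is contained in Lemma \ref{L:4}. The chain (\ref{E:chain}), summed over
$\d$, gives an isomorphism of $\A$-modules $\Theta:\U^-_\A\iso\cK(\cQ)$ with
$\Theta(F_\y)=[L_\y]$.

Let $P_1\in\cP_\d$ and $P_2\in\cP_\e$. By (\ref{E:concat}), the complex
$C=P_1*P_2$ is a summand of a shift of some $L_{\y\z}$, so it is semisimple. Since
$\Theta$ is onto, $[P_1]$ and $[P_2]$ are $\A$-linear combinations of classes
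$[L_\y]$. By (\ref{E:concat}) again, the same is true of $[C]$ in
$\cK(E_{\d+\e})$. Thus
$$[C]=\sum_{P\in\cP_{\d+\e}}\gamma_P[P]\qquad\text{with }\gamma_P\in\A.$$
Restrict this equality to $E_{\d+\e}^{reg}$. By Lemma \ref{L:4}, $\gamma_P$ is the
graded multiplicity of a simple perverse sheaf in the restriction of $C$, so
$\gamma_P\in\N[v,v^{-1}]$. A semisimple complex is determined by its class, hence
$C$ is a direct sum of shifts of elements of $\cP_{\d+\e}$. Therefore $*$ defines a
bilinear product on $\cK(\cQ)$. By (\ref{E:concat}) we have
$\Theta(F_\y)*\Theta(F_\z)=\Theta(F_\y F_\z)$, so $\Theta$ is multiplicative. In
particular $*$ is associative. This proves ii) and iii). \qed

\vspace{.1in}

The proof also gives the following.

\begin{cor}
The structure constants of $\mathbf{B}$ lie in $\N[v,v^{-1}]$. The map $\nu$
identifies the elements of $\mathbf{B}$ of weight $\d$ with those elements of
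Lusztig's canonical basis for $\widehat{Q}$, of weight $\hat\d$, whose support
meets $W^{reg}$.
\end{cor}

\section{Complements}

\pg{4.1. Perversity.}
We have not needed to know that the elements of $\cP_\d$ are perverse. This is
\cite[Proposition 4.1]{KS}, with a correction in \cite{KS2}. We give a proof
by a dimension count of the kind used in \cite{L3, Bo}.

\begin{prop}
For $R\in\cT_\d$, the semisimple complex $\pi_!R$ is perverse. It is simple if
$c_i\geq 2$ for every imaginary $i$.
\end{prop}

\begin{proof}
Let $Z=G\times_B(Y\times N)\subset X$, with $Y\subset W'$ closed and $B$-stable.
Consider the part of $Z\times_EZ$ where the two systems of flags have relative
position $\tau=(\tau_i)$. It fibres over a $G$-orbit of dimension
$\dim G/B+\sum_i\ell(\tau_i)$, with fibre $(Y\cap\tau Y)\times(N\cap\tau N)$.
Since $N\cap\tau N$ has codimension $\sum_ic_i\ell(\tau_i)$ in $N$, this part has
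dimension at most
\begin{equation}\label{E:dim}
\dim Z-\sum_{i\in I^{im}}(c_i-1)\ell(\tau_i).
\end{equation}
In particular $\dim Z\times_EZ\leq\dim Z$. So the points of $E$ whose fibre in $Z$
has dimension at least $f\geq 0$ form a set of dimension at most $\dim Z-2f$.

By Lemma \ref{L:2} and (\ref{E:rule}), the closed support $Z_j$ of the cohomology
sheaf $\mathcal{H}^{-j}(R)$ is of the above form, and $\dim Z_j\leq j$. If
$\mathcal{H}^{-n}(\pi_!R)_x\neq 0$, then
$H^{j-n}(\pi^{-1}(x),\mathcal{H}^{-j}(R))\neq 0$ for some $j\geq n$. The fibre of
$Z_j$ over $x$ then has dimension at least $(j-n)/2$. Such points $x$ therefore
form a set of dimension at most $n$. The same holds for the Verdier dual, since
$\pi$ is proper and the $L'_\y$ are self-dual. Hence $\pi_!R$ is perverse.

Suppose that $c_i\geq 2$ for every imaginary $i$. Then (\ref{E:dim}) is less than
$\dim Z$ for $\tau\neq 1$. The part with $\tau=1$ is the diagonal $Z$, in which
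$Z\cap X^{reg}$ is dense. So over $E\setminus E^{reg}$ the estimates are strict:
the points of $E\setminus E^{reg}$ where $\mathcal{H}^{-n}(\pi_!R)$ is nonzero
form a set of dimension less than $n$. Thus no constituent of $\pi_!R$ is
supported in $E\setminus E^{reg}$, and $\pi_!R$ is simple by Lemma \ref{L:4}.
\end{proof}

\pg{4.2. Spanning for quivers without loops.}
Theorem \ref{T:Lus} has three parts: the $[L_\y]$ satisfy the Serre relations,
they satisfy no others, and they span $\A\cP_\d$. The first comes from a
computation with two vertices and the second from the nondegeneracy of a Hopf
pairing. Both of these facts are quoted in \cite{KS} as well. For the reader's
convenience we reproduce Lusztig's proof of the third \cite{L2, L1}.

Let $Q$ be finite and without loops. We need two formal properties of the
complexes $L_\y$.
\begin{enumerate}
\item[(a)] The Fourier-Deligne transform which reverses a given set of arrows is an
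equivalence, preserves simple perverse sheaves, and sends $L_\y$ to the
complex $L_\y$ of the new quiver \cite[\S 10.2]{L1}.
\item[(b)] If $k$ is a sink, the restriction of $L_\y$ to the subspace
$E_{\d-n\epsilon_k}\subset E_\d$ is a direct sum of shifts of complexes $L_\z$.
This is a special case of the restriction formula of \cite[\S 9.2]{L1}.
\end{enumerate}

Let $M_\d$ be the span of the $[L_\y]$ of weight $\d$. We show that
$\cP_\d\subset M_\d$ by induction on $\sum_id_i$, the case $\d=0$ being clear.
Consider a constituent of $L_\y$, and let $k$ be the last vertex of $\y$. By (a) we
may assume that $k$ is a sink. Let $E^n$ (resp.\ $E^{\geq n}$) be the subset of
$E_\d$ where the images of the arrows ending at $k$ span a subspace of codimension
$n$ (resp.\ at least $n$) in $V_k$. The complex $L_\y$ is supported in the closed
set $E^{\geq 1}$. So it suffices to prove, by descending induction on $n\geq 1$,
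that $[P]\in M_\d$ for every $P\in\cP_\d$ supported in $E^{\geq n}$. This is vacuous
for $n>d_k$, and we may assume that the support of $P$ meets $E^n$.

Put $\d'=\d-n\epsilon_k$, embed $V_{\d'}$ in $V_\d$, and let $H\subset G_\d$ be its
stabilizer. As $k$ is a sink, the variety $E''$ of Section 2.4 for the pair
$(\d',n\epsilon_k)$ is $G_\d\times_HE_{\d'}$. The map $p_3$ has image $E^{\geq n}$
and is an isomorphism over $E^n$. Thus $E^n=G_\d\times_HO$, where
$O=E_{\d'}\cap E^n$ is open in $E_{\d'}$. Up to a shift, restriction to $O$ therefore
identifies $G_\d$-equivariant perverse sheaves on $E^n$ with $H$-equivariant
perverse sheaves on $O$. By (P2), $P|_O$ is a shift of a simple perverse sheaf.
By (b), it is a shift of $P'|_O$ for some $P'\in\cP_{\d'}$.

The complex $C=P'*L_{(k^n)}$ is supported in $E^{\geq n}$, and $C|_O$ is also a shift
of $P'|_O$. Its constituents lie in $\cP_\d$ by (\ref{E:concat}). Hence
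$C\simeq P[t]\oplus C'$ for some $t\in\Z$, where $C'$ is supported in
$E^{\geq n+1}$. We have $[C]\in M_\d$ by the first induction hypothesis and
(\ref{E:concat}), and $[C']\in M_\d$ by the second. So $[P]\in M_\d$. \qed

\end{document}
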